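\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\hypoct}{\mathfrak{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\defn}[1]{\textbf{#1}}
\DeclareMathOperator{\BAsc}{BAsc}
\DeclareMathOperator{\basc}{basc}
\DeclareMathOperator{\cdes}{cdes}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\exc}{exc}
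\DeclareMathOperator{\fexc}{fexc}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Bx}{Box}

\title{The $h^*$-polynomials of hypersimplices of all types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the $h^*$-polynomials of the Lam--Postnikov hypersimplices, half-open and closed, for every irreducible crystallographic root system. This extends both type C formulas of Abram and Bastidas. One extension uses big ascents and circular descents in the Weyl group. The other uses flag-excedances and descents of colored permutations, and holds for the slices of an arbitrary integral box. In type A, we obtain the $h^*$-polynomial of the classical closed hypersimplex from the joint distribution of excedances and a modified descent number. We also prove the conjecture of Abram and Bastidas on the fundamental parallelepiped of type B.
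\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Given an $n$-dimensional lattice polytope $P$, let $L_P(r)$ count the lattice points of $rP$. By theorems of Ehrhart \cite{Ehr} and Stanley \cite{Sta80},
\[
\sum_{r\ge0}L_P(r)t^r=\frac{h^*_P(t)}{(1-t)^{n+1}}
\]
for a polynomial $h^*_P$ with nonnegative integer coefficients, which add up to the normalized volume of $P$. When that volume counts permutations with a given value of one statistic, it is natural to look for a second statistic whose distribution is $h^*_P$. We find such pairs of statistics for the hypersimplices of all root systems.

Let $\Phi$ be an irreducible crystallographic root system with Weyl group $W$, simple roots $\alpha_1,\dots,\alpha_n$, and highest root $\theta=a_1\alpha_1+\dots+a_n\alpha_n$. Write $\ba=(a_1,\dots,a_n)$ and $|\ba|=a_1+\dots+a_n$. Lam and Postnikov \cite{LP} cut the \defn{fundamental parallelepiped}
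\[
\Pi_\Phi=\{x\mid 0\le\langle x,\alpha_i\rangle\le1\text{ for }i=1,\dots,n\}
\]
into the \defn{hypersimplices}
\[
\Delta_{\Phi,k}=\{x\in\Pi_\Phi\mid k-1\le\langle x,\theta\rangle\le k\},\qquad 1\le k\le|\ba|.
\]
For $k\ge2$, the \defn{half-open hypersimplex} $\Delta'_{\Phi,k}$ has the strict inequality $k-1<\langle x,\theta\rangle$ instead, and $\Delta'_{\Phi,1}=\Delta_{\Phi,1}$. Half-open polytopes are dilated by dilating their inequalities, so $L_{\Delta'_{\Phi,k}}(0)=0$ for $k\ge2$.

There are two natural kinds of lattice. The first is the lattice $\LL$ generated by the vertices $v_0=0,v_1,\dots,v_n$ of the fundamental alcove. The second is an \defn{invariant lattice}, by which we mean a $W$-stable lattice containing $\LL$.

\subsubsection*{Types A and C}

In these types $\LL$ is invariant and the alcoves are unimodular. In type $A_n$, Li \cite{Li} proved Stanley's conjecture that $h^*_{\Delta'_{A_n,k}}$ is the descent polynomial of the permutations of $n$ letters with $k-1$ excedances. She also gave a second formula by shelling. In type $C_n$, Abram and Bastidas \cite{AB} proved that
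\begin{equation}\label{eq:AB}
h^*_{\Delta'_{C_n,k}}(t)=\sum_{\substack{w\in X_n\\ \cdes(w^{-1})=k}}t^{\basc(w)}
=\sum_{\substack{w\in X_n\\ \fexc(w)=k-1}}t^{\des_B(w)}.
\end{equation}
Here $X_n$ is the set of signed permutations with $w^{-1}(1)>0$. The four statistics count circular descents, big ascents, flag-excedances and Coxeter descents.

They leave three problems open. First, in types B and D the lattice $\LL$ is not invariant, and the alcoves are not unimodular for the invariant lattice $\frac12\ZZ^n$, so their shelling argument does not apply \cite[\S10]{AB}. Second, they know of no pair of permutation statistics for the \emph{closed} hypersimplex, even in type A \cite[\S1]{AB}. Third, they conjecture an identity between the alcoves of $\Pi_{B_n}$ and the Eulerian polynomial of type D \cite[\S10]{AB}. We solve all three.

\subsubsection*{New results for all root systems}

Put $\alpha_0=-\theta$. We call $i\in\{0,\dots,n\}$ a \defn{big ascent} of $w\in W$ if $w\alpha_i$ is a positive root that is not simple, and write $\BAsc(w)$ for the set of big ascents. For an invariant lattice $\Lambda$, let
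\[
\Bx(\Lambda)=\Big\{u\in[0,1)^{\{0,\dots,n\}}\ \Big|\ |u|:=\sum_iu_i\in\ZZ,\ \sum_iu_iv_i\in\Lambda\Big\}.
\]
This finite set depends only on $\Lambda$ and the fundamental alcove. Let $f$ be the index of connection of $\Phi$.

\begin{mainthm}\label{t:A}
For every $\Phi$, every invariant lattice $\Lambda$, and $1\le k\le|\ba|$,
\[
h^*_{\Delta'_{\Phi,k}}(t)=\frac1f\sum_{\substack{w\in W\\ \cdes(w^{-1})=k}}\ \sum_{u\in\Bx(\Lambda)}t^{\,|u|+|\BAsc(w)\setminus\supp(u)|}.
\]
The same formula gives $h^*_{\Delta_{\Phi,k}}(t)$ if $\BAsc$ is replaced by the set $\BAsc_\eta$ of Definition~\ref{d:eta}, for any irrational $\eta$ with $k-1<\eta|\ba|<k$.
\end{mainthm}

In type C we have $\Bx(\LL)=\{0\}$, and this is the first formula in \eqref{eq:AB}.

Our central result extends the second formula. It needs no root system. For any vector $\ba$ of $n$ positive integers, let
\[
\Delta_{\ba,k}=\{y\in[0,a_1]\times\dots\times[0,a_n]\mid k-1\le y_1+\dots+y_n\le k\},
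\]
with the lattice $\ZZ^n$, and define $\Delta'_{\ba,k}$ as before. When $\ba$ comes from $\Phi$, these polytopes are integrally equivalent to $\Delta_{\Phi,k}$ and $\Delta'_{\Phi,k}$ with the lattice $\LL$. Let $\Sym_\ba$ be the set of signed permutations in which each negative letter $\ol j$ carries a color $c_j\in\{1,\dots,a_j-1\}$. For $w\in\Sym_\ba$, put
\[
\fexc(w)=\sum_{i\,:\,w_i>i}a_{w_i}+\sum_{\ol j\text{ in }w}c_j .
\]

\begin{mainthm}\label{t:B}
For every $\ba\in\ZZ_{>0}^n$ and $1\le k\le|\ba|$,
\[
h^*_{\Delta'_{\ba,k}}(t)=\sum_{\substack{w\in\Sym_\ba\\ \fexc(w)=k-1}}t^{\des_B(w)}.
\]
In particular, this is $h^*_{\Delta'_{\Phi,k}}(t)$ with respect to $\LL$, for every root system $\Phi$.
\end{mainthm}

The case $\ba=(1,\dots,1)$ is Li's theorem. The case $\ba=(1,2,\dots,2)$ is the second formula in \eqref{eq:AB}. Our proof uses neither.

For closed hypersimplices, only the descent number has to change. Given an ordinary permutation $w$, let $q$ be its first position with $w_q\le q$, and put
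\begin{equation}\label{eq:descirc}
\des^\circ(w)=\begin{cases}\des(w)-1&\text{if $q\ge2$ and $w_{q-1}=q$,}\\ \des(w)&\text{otherwise.}\end{cases}
\end{equation}
Definition~\ref{d:closed} extends $\des^\circ$ to $\Sym_\ba$.

\begin{mainthm}\label{t:C}
For every $\ba\in\ZZ_{>0}^n$ and $1\le k\le|\ba|$,
\[
h^*_{\Delta_{\ba,k}}(t)=\sum_{\substack{w\in\Sym_\ba\\ \fexc(w)=k-1}}t^{\des^\circ(w)}.
\]
In particular, the classical hypersimplex $\{x\in[0,1]^{n+1}\mid\sum_ix_i=k\}$ has $h^*$-polynomial $\sum t^{\des^\circ(w)}$, summed over the $w\in\Sym_n$ with $k-1$ excedances.
\end{mainthm}

In types B and D there is also an excedance formula for the invariant lattice $\frac12\ZZ^n$. Let $\hypoct_n$ be the group of signed permutations. The variants $\fexc_B$ and $\fexc_D$ of the flag-excedance number are given in Definition~\ref{d:BD}.

\begin{mainthm}\label{t:D}
With respect to $\frac12\ZZ^n$, for $n\ge2$ in type B and $n\ge4$ in type D,
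\[
h^*_{\Delta'_{B_n,k}}(t)=\sum_{\substack{w\in\hypoct_n\\ \fexc_B(w)=k-1}}t^{\des_B(w)},
\qquad
h^*_{\Delta'_{D_n,k}}(t)=\sum_{\substack{w\in\hypoct_n,\ w^{-1}(1)w^{-1}(2)>0\\ \fexc_D(w)=k-1}}t^{\des_B(w)}.
\]
\end{mainthm}

Finally, let $\Psi_\Phi(t)$ count the alcoves in $\Pi_\Phi$ by their number of lower covers in the weak order. Let $E_m(t)$, $E_{B_n}(t)$ and $E_{D_n}(t)$ be the descent polynomials of $\Sym_m$ and of the Coxeter groups of types $B_n$ and $D_n$.

\begin{mainthm}\label{t:E}
For $n\ge3$,
\[
\Psi_{B_n}(t)=E_{D_n}(t)+(n-1)2^{n-2}\,t(1-t)E_{n-2}(t).
\]
Consequently $\Psi_{B_n}(t)+t^n\Psi_{B_n}(t^{-1})=2E_{D_n}(t)$, as conjectured in \cite{AB}.
\end{mainthm}

For invariant lattices in the exceptional types, we have Theorem~\ref{t:A} but no excedance formula.

\subsubsection*{Related work}

Up to conventions, the case $a_1=\dots=a_n$ of Theorem~\ref{t:B} is due to Han and Josuat-Verg\`es \cite{HJV}. Their proof and that of \cite{AB} rely on generating functions of Foata and Han (see \cite{FH}), which treat all letters alike. Like \cite{HJV}, we expand in terms of half-open cubes and use Stanley's map \cite{Sta77}. The new ingredient is a multi-affine identity with an independent parameter for each letter. One step in its proof adapts the lexicographic sorting of Gessel and Reutenauer \cite{GR}.

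Kim \cite{Kim} proved Early's conjectured formula for the closed type A hypersimplex, which counts decorated ordered set partitions. Jiang \cite{Jia} recently refined it to flag $h$-numbers. Ferroni and McGinnis \cite{FM} extended Kim's formula to all slices of boxes. They also used permutations with a different number of colors for each letter to compute the volumes of these slices.

Bullock and Jiang \cite{BJ} express the Ehrhart series of any alcoved polytope, for the coweight lattice, through a breadth-first search of its alcoves. Theorem~\ref{t:A} rests on the same kind of half-open decomposition, in the form of \cite{KV}. What it adds is a description of the removed facets by Weyl group statistics, and the treatment of all invariant lattices.

\section{Background}

We write $[n]=\{1,\dots,n\}$, $\ol j=-j$, and $[a]_s=1+s+\dots+s^{a-1}$, with $[0]_s=0$. The symbol $\delta_{\mathcal P}$ is $1$ if the statement $\mathcal P$ holds and $0$ otherwise.

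\subsection{Signed and colored permutations}

We write $w\in\hypoct_n$ as the word $w_1\dots w_n$ and set $w_0=0$. Then $\des_B(w)$ is the number of $p\in\{0,\dots,n-1\}$ with $w_p>w_{p+1}$. Colors are ignored when counting descents. A letter $j\in[n]$ is \defn{negative} in $w$ if $\ol j$ occurs in $w$, and \defn{exceeding} if $w_p=j$ for some $p<j$. For $w\in\Sym_\ba$ we have $\fexc(w)=\sum_j\phi_j(w)$, where
\[
\phi_j(w)=\begin{cases}c_j&\text{if $j$ is negative,}\\ a_j&\text{if $j$ is exceeding,}\\ 0&\text{otherwise.}\end{cases}
\]
Note that $1$ is never exceeding, and that $j$ cannot be negative if $a_j=1$.

Fix $r\ge0$. An integer sequence $0=\lambda_0\le\lambda_1\le\dots\le\lambda_n\le r$ is \defn{compatible} with $w$ if $\lambda_p<\lambda_{p+1}$ whenever $w_p>w_{p+1}$. There are $\binom{r+n-\des_B(w)}{n}$ such sequences, and this number is the coefficient of $t^r$ in $t^{\des_B(w)}/(1-t)^{n+1}$.

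Given a compatible pair $(w,\lambda)$, put $z_j=\lambda_p$ if $w_p=j$, and $z_j=\lambda_p-\frac12$ if $w_p=\ol j$. This is a bijection
\begin{equation}\label{eq:words}
\{\text{compatible pairs }(w,\lambda)\}\longleftrightarrow\{0,\tfrac12,1,\dots,r\}^n .
\end{equation}
To recover $w$, list the indices $j$ by increasing $z_j$ and negate those with $z_j\notin\ZZ$. Tied indices are listed in increasing order at integer values, and in decreasing order at the other values.

\subsection{Root systems and alcoves}

We follow \cite{Hum,LP}. The fundamental coweights $\omega_1,\dots,\omega_n$ are dual to the simple roots and generate the coweight lattice $P^\vee$. The hyperplanes $\langle x,\alpha\rangle=m$, for $\alpha\in\Phi$ and $m\in\ZZ$, cut the space into closed simplices called alcoves. The fundamental alcove $A_\circ$ has vertices $v_0=0$ and $v_i=\omega_i/a_i$. The affine Weyl group acts simply transitively on the alcoves and has index $f$ in $W\ltimes P^\vee$. An invariant lattice contains $P^\vee$, so it is stable under $W\ltimes P^\vee$ and contains the vertices of all alcoves.

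For $0\le i\le n$, let $d_i(w)=1$ if $w\alpha_i$ is a negative root, and $d_i(w)=0$ otherwise. The \defn{circular descent number} is $\cdes(w)=d_0(w)+\sum_{i=1}^na_id_i(w)$.

In the coordinates
\begin{equation}\label{eq:y}
y_i=a_i\langle x,\alpha_i\rangle\qquad(1\le i\le n),
\end{equation}
the lattice $\LL$ is $\ZZ^n$, the parallelepiped is $\prod_i[0,a_i]$, and $\langle x,\theta\rangle=\sum_iy_i$. This identifies $\Delta_{\Phi,k}$ with $\Delta_{\ba,k}$. On $A_\circ$, the $y_i$ are the barycentric coordinates of $v_1,\dots,v_n$.

\section{Proof of Theorem \ref{t:B}}

We expand both sides of the theorem in the polynomials
\[
G_0(r)=1,\qquad G_m(r)=\sum_{y\in[r]^m}s^{\lceil(y_1+\dots+y_m)/r\rceil-1}\quad(m\ge1).
\]
The sum is empty when $r=0$. Let $\EE_r$ be the linear map on polynomials in a variable $X$ that sends $X^m$ to $G_m(r)$, all other variables being treated as scalars. For indeterminates $\beta_1,\dots,\beta_n$ and $w\in\hypoct_n$, put
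\[
\wt_j(w)=\begin{cases}\beta_j-1&\text{if $j$ is negative,}\\ 1+(s-1)\beta_j&\text{if $j$ is exceeding,}\\ 1&\text{otherwise.}\end{cases}
\]

\begin{proposition}\label{p:master}
For every $n\ge0$,
\[
\sum_{w\in\hypoct_n}\frac{t^{\des_B(w)}}{(1-t)^{n+1}}\prod_{j=1}^n\wt_j(w)=\sum_{r\ge0}\EE_r\Big(\prod_{j=1}^n(1+\beta_jX)\Big)t^r .
\]
\end{proposition}

\begin{proposition}\label{p:count}
For every $r\ge0$,
\[
\sum_{k=1}^{|\ba|}L_{\Delta'_{\ba,k}}(r)s^{k-1}=\EE_r\Big(\prod_{j=1}^n(1+[a_j]_sX)\Big).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:B}]
Set $\beta_j=[a_j]_s$ in Proposition~\ref{p:master}. Then $\beta_j-1=s+\dots+s^{a_j-1}$ and $1+(s-1)\beta_j=s^{a_j}$. So $\prod_j\wt_j(w)$ is the sum of $s^{\fexc}$ over all colorings of $w$. Now apply Proposition~\ref{p:count} and compare coefficients of $s^{k-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:count}]
Both sides equal $1$ for $r=0$, so let $r\ge1$. Say that a point of $r\Delta'_{\ba,k}$ has \defn{level} $k-1$. The origin has level $0$, and any other point $y$ has level $\lceil\sum_jy_j/r\rceil-1$. Consider the lattice points with a given nonempty support $S$. For $j\in S$, write uniquely $y_j=c_jr+y_j'$ with $0\le c_j<a_j$ and $y'_j\in[r]$. The level is $\sum_{j\in S}c_j+\lceil\sum_{j\in S}y'_j/r\rceil-1$. These points therefore contribute $G_{|S|}(r)\prod_{j\in S}[a_j]_s$.
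\end{proof}

For Proposition~\ref{p:master}, fix $r$ and let $P_n(\beta_1,\dots,\beta_n)$ be the coefficient of $t^r$ on the left side. It is the sum of $\prod_j\wt_j(w)$ over all compatible pairs $(w,\lambda)$, and it has degree at most one in each $\beta_j$. Two lemmas determine it.

\begin{lemma}\label{l:delete}
Setting $\beta_i=0$ in $P_n$ gives $P_{n-1}(\beta_1,\dots,\beta_{i-1},\beta_{i+1},\dots,\beta_n)$.
\end{lemma}

\begin{proof}
We use \eqref{eq:words}. Fix the entries $z_j$ with $j\ne i$, and let $z'$ be the word of length $n-1$ that they form. When $\beta_i=0$, the letter $i$ has weight $(-1)^{2z_i}$. It suffices to show that summing the weight of $z$ over $z_i\in\{0,\frac12,\dots,r\}$ gives the weight of $z'$.

The indices $j\ne i$ with $z_j\notin\ZZ$ have weight $\beta_j-1$ in both words. Let $j\ne i$ have $z_j\in\ZZ$, and let $\pi(j)$ be its position when the indices other than $i$ are sorted. Its position for $z$ is $\pi(j)$ if $i$ comes after $j$, and $\pi(j)+1$ otherwise. As a letter of $z'$, it is renamed $j-\delta_{j>i}$. Hence it is exceeding in both words if $\pi(j)<j-1$, and in neither if $\pi(j)\ge j$. Call $j$ \emph{critical} if $\pi(j)=j-1$. A critical $j$ is exceeding in $z$ exactly when $i$ comes after $j$. It is exceeding in $z'$ exactly when $j<i$.

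The critical indices $j_1<\dots<j_c$ appear in this order in the sorted list. So the weight of the letters other than $i$ depends only on the number $l$ of critical indices that come before $i$. Let $N_l$ be the sum of $(-1)^{2z_i}$ over the values $z_i$ giving this number. Then $N_0+\dots+N_c=1$.

If $j_l<i$, then $i$ comes after $j_l$ exactly when $z_i\ge z_{j_l}$, and the signs of these values add up to $1$. If $j_l>i$, the condition is $z_i>z_{j_l}$, and the signs add up to $0$. Therefore
\[
N_l+\dots+N_c=\delta_{j_l<i}\qquad(1\le l\le c).
\]
So $N_l=1$ when $l$ is the number of critical indices smaller than $i$, and $N_l=0$ otherwise. For that value of $l$, the exceeding critical indices are those of $z'$.
\end{proof}

\begin{lemma}\label{l:top}
For $n\ge1$, the coefficient of $\beta_1\cdots\beta_n$ in $P_n$ is $G_n(r)$.
\end{lemma}

\begin{proof}
The coefficient is $\sum_m(s-1)^{n-m}T_m$, where $T_m$ counts the compatible pairs $(w,\lambda)$ with $m$ negative letters and all other letters exceeding. In such a pair, $w_n<0$.

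Put $\mu_p=\lambda_p+\delta_{w_p>0}$. Put $g(p)=w_p$ if $w_p>0$, and $g(p)=n+l$ if $w_p$ is the $l$-th smallest negative entry of $w$. Checking the four sign patterns of $w_p,w_{p+1}$ shows that compatibility becomes condition (ii) below. Thus $T_m$ counts the pairs $(g,\mu)$ such that
\begin{enumerate}
\item[(i)] $g:[n]\to[n+m]$ is injective, $g(p)>p$ for all $p$, and the image of $g$ contains $n+1,\dots,n+m$;
\item[(ii)] $1\le\mu_1\le\dots\le\mu_n\le r$, and $g(p)<g(p+1)$ whenever $\mu_p=\mu_{p+1}$.
\end{enumerate}
Indeed, $g$ determines $w$, because the negative letters are the elements of $[n]$ missed by $g$.

We claim that these pairs are in bijection with the $m$-tuples of nonempty weakly increasing words on $[r]$ of total length $n$. Set $\mu_{n+l}=r+l$. The arrows $p\to g(p)$ split $[n+m]$ into $m$ paths, ending at $n+1,\dots,n+m$. Reading $\mu$ along the $l$-th path gives a nonempty weakly increasing word on $[r]$, followed by $r+l$. This defines the tuple.

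Let $\sigma_p$ be the word read from $p$ to the end of its path. By (ii) and downward induction on $p$, we have $\sigma_p<\sigma_{p'}$ lexicographically whenever $p<p'$. Hence $(g,\mu)$ is recovered as follows. Append $r+l$ to the $l$-th word and sort all $n+m$ nonempty suffixes of the resulting words. Then $\mu$ records the first letter of a suffix, and $g$ deletes that letter. Applied to any tuple, this procedure gives a pair satisfying (i) and (ii). This is because a nonconstant weakly increasing word is smaller than its tail, and two words with the same first letter compare as their tails do. The claim follows.

Concatenating a tuple gives a word $x\in[r]^n$ together with $n-m$ marked weak ascents, namely the gaps at which $x$ is not cut. By the binomial theorem, our coefficient is the generating polynomial of $[r]^n$ by weak ascents. By reversal, it is also the one by weak descents. Finally, set
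\[
y_1=x_1,\qquad y_{p+1}=x_{p+1}-x_p+r\,\delta_{x_p\ge x_{p+1}}.
\]
This is a bijection of $[r]^n$. If $x$ has $d$ weak descents, then $\sum_py_p=x_n+dr$, so $\lceil\sum_py_p/r\rceil-1=d$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:master}]
Let $S\subseteq[n]$. Apply Lemma~\ref{l:delete} to each $i\notin S$. This shows that the coefficient of $\prod_{j\in S}\beta_j$ in $P_n$ is the top coefficient of $P_{|S|}$. That coefficient is $G_{|S|}(r)$, by Lemma~\ref{l:top} and since $P_0=1$.
\end{proof}

\begin{example}\label{ex:G2}
In type $G_2$, take $\ba=(2,3)$. The twelve elements of $\Sym_\ba$ give, for $k=1,\dots,5$, the half-open $h^*$-polynomials
$1$, \ $3t$, \ $3t+t^2$, \ $2t+t^2$, \ $t$.
\end{example}

\section{Big ascents in Weyl groups}\label{s:basc}

For $w\in W$, let
\[
\tau_w=\sum_{j=1}^nd_j(w^{-1})\,\omega_j,\qquad A(w)=wA_\circ+\tau_w .
\]
The alcove $A(w)$ is defined by the inequalities $\ell_i^w\ge0$ for $0\le i\le n$, where
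\[
\ell^w_i(x)=\langle x-\tau_w,w\alpha_i\rangle+\delta_{i=0}.
\]
Its $i$-th facet, on which $\ell_i^w=0$, is opposite to the vertex $wv_i+\tau_w$.

\begin{definition}\label{d:eta}
Let $\rho=\omega_1+\dots+\omega_n$. For irrational $\eta\in(0,1)$, put
\[
\BAsc_\eta(w)=\{i\mid\ell^w_i(\eta\rho)<0\}
=\{i\mid\eta\operatorname{ht}(w\alpha_i)+\delta_{i=0}<\langle\tau_w,w\alpha_i\rangle\},
\]
where $\operatorname{ht}(\gamma)=\langle\rho,\gamma\rangle$ is the height of the root $\gamma$.
\end{definition}

The first part of the next lemma underlies the volume formula of Lam and Postnikov \cite{LP}.

\begin{lemma}\label{l:alcoves}
\begin{enumerate}
\item[(i)] $A(w)\subseteq\Delta_{\Phi,\cdes(w^{-1})}$, and each alcove in $\Pi_\Phi$ equals $A(w)$ for exactly $f$ elements $w$.
\item[(ii)] The hyperplane $\ell^w_i=0$ separates $A(w)$ from $A_\circ$ if and only if $i\in\BAsc(w)$.
\end{enumerate}
\end{lemma}

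\begin{proof}
(i) Let $x$ be interior to $A_\circ$. Then $\langle wx,\alpha_j\rangle=\langle x,w^{-1}\alpha_j\rangle$ lies in $(0,1)$ if $d_j(w^{-1})=0$, and in $(-1,0)$ otherwise. So $\tau_w$ is the only coweight that translates $wA_\circ$ into $\Pi_\Phi$. Each alcove is the image of $A_\circ$ under exactly $f$ elements of $W\ltimes P^\vee$, which proves the count. The root $w^{-1}\theta$ is positive exactly when $d_0(w^{-1})=1$. Hence
\[
\langle wx+\tau_w,\theta\rangle=\langle x,w^{-1}\theta\rangle+\sum_{j=1}^na_jd_j(w^{-1})
\]
lies between $\cdes(w^{-1})-1$ and $\cdes(w^{-1})$.

(ii) Write $\gamma=w\alpha_i$ and $\ell^w_i(x)=\langle x,\gamma\rangle-m$ with $m\in\ZZ$. Recall that $A(w)$ lies in the dominant chamber. If $\gamma$ is negative, then $m\le-1$, so $\ell_i^w\ge0$ on $A_\circ$ and the hyperplane does not separate. If $\gamma$ is positive, then $m\ge0$, and the hyperplane separates exactly when $m\ge1$. For simple $\gamma$ we have $m=0$, because $\langle\cdot,\gamma\rangle\le1$ on $\Pi_\Phi$. For nonsimple $\gamma$ we have $m\ne0$, because $\gamma^\perp$ meets the dominant chamber in codimension at least two.
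\end{proof}

\begin{proof}[Proof of Theorem \ref{t:A}]
Let $\xi\in\Pi_\Phi$ lie on no hyperplane of the arrangement. For an alcove $A$, let $A^\xi$ be obtained from $A$ by removing the facets whose hyperplanes separate $A$ from $\xi$. Then $x\in A^\xi$ exactly when $x+\varepsilon(\xi-x)$ is interior to $A$ for all small $\varepsilon>0$. Every point has this property for exactly one alcove. Therefore
\begin{equation}\label{eq:decomp}
\bigsqcup_{A\subseteq\Delta_{\Phi,k}}A^\xi=
\begin{cases}\Delta'_{\Phi,k}&\text{if }\xi\in A_\circ,\\ \Delta_{\Phi,k}&\text{if }\xi\in\Delta_{\Phi,k}.\end{cases}
\end{equation}
For $\xi\in A_\circ$, the facets removed from $A(w)$ are indexed by $\BAsc(w)$, by Lemma~\ref{l:alcoves}(ii). The point $\xi=\eta\rho$ lies on no hyperplane, since $\eta$ is irrational and roots have nonzero integer height. It lies in $\Delta_{\Phi,k}$ when $k-1<\eta|\ba|<k$, and the removed facets are then indexed by $\BAsc_\eta(w)$.

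The map $x\mapsto wx+\tau_w$ preserves $\Lambda$. So it remains to compute the $h^*$-polynomial of $A_\circ$ with the facets in a set $J$ removed. Each point of $\Lambda\times\ZZ$ in the cone over $A_\circ$ is uniquely $\sum_i(u_i+m_i)(v_i,1)$, with $u\in\Bx(\Lambda)$ and $m_i\in\ZZ_{\ge0}$. Removing the facets imposes $m_i\ge1$ for $i\in J\setminus\supp(u)$. The $h^*$-polynomial is thus $\sum_ut^{|u|+|J\setminus\supp(u)|}$. Sum over the alcoves in \eqref{eq:decomp}, using Lemma~\ref{l:alcoves}(i).
\end{proof}

\begin{remark}
The coweights in $rA_\circ$ correspond to the nonnegative integer solutions of $\sum_{i=0}^na_im_i=r$, where $a_0=1$. So for the lattice $P^\vee$, the same proof gives an explicit form of the series in \cite{BJ}:
\[
\sum_{r\ge0}|r\Delta'_{\Phi,k}\cap P^\vee|\,t^r=\frac{1}{f\prod_{i=0}^n(1-t^{a_i})}\sum_{\cdes(w^{-1})=k}\ \prod_{i\in\BAsc(w)}t^{a_i}.
\]
\end{remark}

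\section{On the $h^*$-polynomial of the closed hypersimplices}

We first treat the unit cube and then reduce every box to it. Write
\[
F_\ba=\sum_{k=1}^{|\ba|}h^*_{\Delta'_{\ba,k}}(t)s^{k-1},\qquad C_\ba=\sum_{k=1}^{|\ba|}h^*_{\Delta_{\ba,k}}(t)s^{k-1}.
\]

\begin{proposition}\label{p:cube}
For $1^n=(1,\dots,1)$, we have $C_{1^n}=\sum_{w\in\Sym_n}s^{\exc(w)}t^{\des^\circ(w)}$.
\end{proposition}

\begin{proof}
The case $n=1$ is clear. For $2\le k\le n$, forgetting the last coordinate identifies the facet $\Delta_{1^n,k}\setminus\Delta'_{1^n,k}$ with $\Delta_{1^{n-1},k-1}$. Hence, as in \cite{Li},
\begin{equation}\label{eq:rec}
C_{1^n}=F_{1^n}+s(1-t)C_{1^{n-1}}.
\end{equation}
Let $q(w)$ be the first position with $w_q\le q$, and let $Y_n$ be the set of $w\in\Sym_n$ in the first case of \eqref{eq:descirc}. Given $u\in\Sym_{n-1}$, put $q=q(u)$. Increase the values larger than $q$ by one, and insert the value $q+1$ in position $q$. Call the result $w$.

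The first $q$ positions of $w$ are excedances and $w_{q+1}=u_q\le q$. So $q(w)=q+1$ and $w\in Y_n$. Deleting the entry in position $q(w)-1$ inverts the construction, so it is a bijection $\Sym_{n-1}\to Y_n$. For $i\ge q$, we have $w_{i+1}>i+1$ exactly when $u_i>i$. Thus $\exc(w)=\exc(u)+1$.

Position $q$ is a descent of $w$. If $q\ge2$, then $u_{q-1}\ge q\ge u_q$, so $q-1$ is a descent of $u$. It remains a descent of $w$ unless $u_{q-1}=q$, that is, unless $u\in Y_{n-1}$. All other comparisons are unchanged. In every case, $\des(w)=\des^\circ(u)+1$.

By Theorem~\ref{t:B}, it follows that
\begin{align*}
\sum_{w\in\Sym_n}s^{\exc(w)}t^{\des^\circ(w)}
&=F_{1^n}+(1-t)\sum_{w\in Y_n}s^{\exc(w)}t^{\des(w)-1}\\
&=F_{1^n}+s(1-t)\sum_{u\in\Sym_{n-1}}s^{\exc(u)}t^{\des^\circ(u)}.
\end{align*}
This is the recurrence \eqref{eq:rec}.
\end{proof}

For $0\le m\le n$, let $\ba^{(m)}=(1,\dots,1,a_{m+1},\dots,a_n)$ and $N_m=\sum_{j\le m}(a_j-1)$.

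\begin{proposition}\label{p:reduce}
We have $\displaystyle C_\ba=\sum_{m=1}^ns^{N_{m-1}}[a_m-1]_s\,F_{\ba^{(m)}}+s^{N_n}C_{1^n}$.
\end{proposition}

\begin{proof}
Suppose $a_m\ge2$. Let $\ba^-$ and $\ba^1$ be obtained from $\ba$ by replacing $a_m$ with $a_m-1$ and with $1$, respectively. We claim that
\begin{equation}\label{eq:step}
C_\ba=F_{\ba^1}+sC_{\ba^-}.
\end{equation}
The coefficient of $s^0$ is $1$ on both sides. Let $2\le k\le|\ba|$ and $r\ge0$, and consider the lattice points $y$ of $r\Delta_{\ba,k}$. Those with $y_m\ge r$ correspond to the lattice points of $r\Delta_{\ba^-,k-1}$, by subtracting $r$ from $y_m$.

If $y_m<r$, replace $y_m$ by $kr-\sum_jy_j$, which lies in $[0,r]$. The new coordinate sum $kr-y_m$ lies in $((k-1)r,kr]$. The same formula inverts this map, so it is a bijection onto the lattice points of $r\Delta'_{\ba^1,k}$. (This set is empty if $k>|\ba^1|$.) This proves \eqref{eq:step}.

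Applying \eqref{eq:step} $a_m-1$ times gives $C_{\ba^{(m-1)}}=[a_m-1]_sF_{\ba^{(m)}}+s^{a_m-1}C_{\ba^{(m)}}$. Now combine these identities for $m=1,\dots,n$.
\end{proof}

For $w\in\Sym_\ba$, let $|w|\in\Sym_n$ be the permutation obtained by erasing all signs and colors. Put
\[
\kappa_j(w)=\phi_j(w)-\delta_{j\text{ is exceeding in }|w|}.
\]
Fix $|w|$. The letter $j$ is either positive or has one of $a_j-1$ colors. Over these $a_j$ choices, $\kappa_j(w)$ takes each of the values $0,\dots,a_j-1$ once. So $w$ is determined by $|w|$ and the numbers $\kappa_j(w)$.

\begin{definition}\label{d:closed}
A letter $j$ is \defn{full} in $w\in\Sym_\ba$ if $\kappa_j(w)=a_j-1$. If all letters are full, put $\des^\circ(w)=\des^\circ(|w|)$, as in \eqref{eq:descirc}. Otherwise, let $m$ be the smallest letter that is not full. Let $w^{(m)}\in\Sym_{\ba^{(m)}}$ be obtained from $w$ by making the letters $1,\dots,m$ positive, and put $\des^\circ(w)=\des_B(w^{(m)})$.
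\end{definition}

\begin{proof}[Proof of Theorem \ref{t:C}]
The elements with all letters full correspond to $\Sym_n$ through $w\mapsto|w|$, and they satisfy $\fexc(w)=N_n+\exc(|w|)$. By Proposition~\ref{p:cube}, they contribute $s^{N_n}C_{1^n}$ to $\sum_ws^{\fexc(w)}t^{\des^\circ(w)}$.

Now fix $m$. The map $w\mapsto(\kappa_m(w),w^{(m)})$ is a bijection from the elements whose smallest non-full letter is $m$ onto $\{0,\dots,a_m-2\}\times\Sym_{\ba^{(m)}}$. Moreover,
\[
\fexc(w)=N_{m-1}+\kappa_m(w)+\fexc(w^{(m)}),
\]
where the last term is computed in $\Sym_{\ba^{(m)}}$. By Theorem~\ref{t:B}, these elements contribute $s^{N_{m-1}}[a_m-1]_sF_{\ba^{(m)}}$. The theorem follows from Proposition~\ref{p:reduce}.
\end{proof}

\begin{example}
The permutations in $\Sym_3$ with one excedance are $213$, $132$, $312$ and $321$. Their values of $\des^\circ$ are $0,1,1,2$, which gives the $h^*$-polynomial $1+2t+t^2$ of the octahedron. In Example~\ref{ex:G2}, the closed hypersimplices have $h^*$-polynomials $1$, \ $1+2t$, \ $1+3t$, \ $1+2t$, \ $1$.
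\end{example}

\section{Types B and D}\label{s:BD}

Take $\alpha_i=e_i-e_{i+1}$ for $i<n$, with $\alpha_n=e_n$ in type $B_n$ and $\alpha_n=e_{n-1}+e_n$ in type $D_n$. Then $\ba=(1,2,\dots,2)$ and $\ba=(1,2,\dots,2,1,1)$, respectively. In the coordinates \eqref{eq:y}, the invariant lattice $\frac12\ZZ^n$ is given by
\begin{align*}
B_n:&\quad y_1\in\tfrac12\ZZ,\quad y_2,\dots,y_n\in\ZZ;\\
D_n:&\quad y_1,y_{n-1},y_n\in\tfrac12\ZZ,\quad y_2,\dots,y_{n-2}\in\ZZ,\quad y_{n-1}+y_n\in\ZZ.
\end{align*}
So the nonzero entries of the vectors in $\Bx(\frac12\ZZ^n)$ all equal $\frac12$. Their supports are $\varnothing$ and $\{0,1\}$ in type B. In type D, the supports $\{n-1,n\}$ and $\{0,1,n-1,n\}$ also occur. This makes Theorem~\ref{t:A} explicit in these types. We turn to the excedance formulas.

\begin{definition}\label{d:BD}
For $w\in\hypoct_n$, let $\phi_j(w)$ be $2$ if $j$ is exceeding, $1$ if $j$ is negative, and $0$ otherwise. Put
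\[
\fexc_B(w)=\sum_{j=2}^n\phi_j(w),\qquad
\fexc_D(w)=\delta_{w_1\in\{2,\ol1\}}+\sum_{j=3}^{n-1}\phi_j(w)+\delta_{|w_n|\ne n}.
\]
\end{definition}

\begin{proof}[Proof of Theorem \ref{t:D}]
We count points by level, as in the proof of Proposition~\ref{p:count}. In both types, rounding $y_1$ up to an integer does not change the level. The rounded coordinate takes the value $0$ once and each value in $[r]$ twice. It therefore contributes the factor $1+2X$.

In type B, we obtain
\[
\sum_kL_{\Delta'_{B_n,k}}(r)s^{k-1}=\EE_r\big((1+2X)(1+(1+s)X)^{n-1}\big).
\]
Apply Proposition~\ref{p:master} with $\beta_1=2$ and $\beta_2=\dots=\beta_n=1+s$. Then $\wt_1=1$ and $\wt_j=s^{\phi_j}$ for $j\ge2$, which gives the first formula.

In type D, the pairs $(y_{n-1},y_n)$ of integers contribute $(1+X)^2$. The other pairs are $(p-\frac12,p'+\frac12)$, with $p\in[r]$ and $p'\in\{0,\dots,r\}\setminus\{r\}$. Since $p>0$, changing $p'$ from $0$ to $r$ raises the level by one. So these pairs contribute $X(1+X-s)$. Put
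\[
R=(1+(1+s)X)^{n-3}(1+2X),\qquad \langle Q\rangle=(1-t)^{n+1}\sum_{r\ge0}\EE_r(QR)t^r .
\]
We have shown that
\begin{equation}\label{eq:Dsum}
\sum_kh^*_{\Delta'_{D_n,k}}(t)s^{k-1}=\langle(1+X)^2\rangle+\langle X^2\rangle+(1-s)\langle X\rangle .
\end{equation}

Set $\beta_3=\dots=\beta_{n-1}=1+s$ and $\beta_n=2$, and write $M(w)=t^{\des_B(w)}\prod_{j\ge3}\wt_j(w)$. Let $\Omega^+$ and $\Omega^-$ be the sets of signed permutations in which the letters $1,2$ are both positive and both negative, respectively. Proposition~\ref{p:master} with $\beta_1=\beta_2=1$ gives
\[
\langle(1+X)^2\rangle=\sum_{w\in\Omega^+}s^{\delta_{w_1=2}}M(w).
\]
Taking instead the coefficient of $\beta_1\beta_2$ gives
\[
\langle X^2\rangle=\sum_{w\in\Omega^-}M(w)+(s-1)K,\qquad\text{where}\quad K=\sum_{\substack{w_1=2\\ 1\text{ negative}}}M(w).
\]

Consider a term $w$ of $K$. Delete $w_1$ and standardize the absolute values. The result is an arbitrary element of $\hypoct_{n-1}$ in which $1$ is negative, and it has the same number of descents. Each letter $j\ge3$ drops by one in both position and absolute value, so it keeps its weight if it keeps its parameter $\beta_j$. Apply Proposition~\ref{p:master} to $\hypoct_{n-1}$ with parameters $\beta_1,\beta_3,\dots,\beta_n$, and take the coefficient of $\beta_1$. This gives $\langle X\rangle=(1-t)K$.

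The same deletion, applied to the $w\in\Omega^-$ with $w_1=\ol1$, is a bijection onto the same subset of $\hypoct_{n-1}$. It preserves the weights and removes exactly one descent. So $M(w)$ sums to $tK$ over these $w$. Therefore
\[
\langle X^2\rangle+(1-s)\langle X\rangle=\sum_{w\in\Omega^-}M(w)+(s-1)tK=\sum_{w\in\Omega^-}s^{\delta_{w_1=\ol1}}M(w),
\]
and \eqref{eq:Dsum} equals $\sum_{w\in\Omega^+\cup\Omega^-}s^{\delta_{w_1\in\{2,\ol1\}}}M(w)$.

It remains to simplify $\wt_n$. If $|w_n|=n$, then $\wt_n(w)=1$. Otherwise, $\wt_n(w)$ is $2s-1$ or $1$, according as $n$ is positive or negative. In that case, changing the sign of $n$ preserves $\des_B$ and all other factors. So both weights may be replaced by their average $s$. This gives the second formula.
\end{proof}

\section{On the fundamental parallelepiped of type B}

The lower covers of an alcove correspond to the facets that separate it from $A_\circ$. So Lemma~\ref{l:alcoves} gives $\Psi_\Phi(t)=\frac1f\sum_{w\in W}t^{|\BAsc(w)|}$ in every type. To evaluate this polynomial in type B, we count points instead.

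For $r\ge1$, let $Z(r)$ be the number of points of $\Pi_{B_n}$ whose barycentric coordinates, in an alcove containing them, lie in $\frac1r\ZZ$. Put $Z(0)=1$. An alcove with $j$ facets removed contains $\binom{r+n-j}{n}$ such points. By \eqref{eq:decomp} with $\xi\in A_\circ$,
\begin{equation}\label{eq:Z}
\sum_{r\ge0}Z(r)t^r=\frac{\Psi_{B_n}(t)}{(1-t)^{n+1}}.
\end{equation}

\begin{proposition}\label{p:Z}
For $n\ge3$ and $r\ge0$,
\[
Z(r)=(2r+1)^n-\sum_{j=1}^r\big(n(2j)^{n-1}-(n-1)(2j)^{n-2}\big).
\]
\end{proposition}

\begin{proof}
Let $r\ge1$, and put $p=2rx$ and $p_{n+1}=0$. Let $\|c\|\in[0,r]$ denote the distance from $c$ to $2r\ZZ$. Let $m_1\ge m_2$ be the two largest entries of $(\|p_1\|,\dots,\|p_n\|)$. We claim that the barycentric coordinates of $x$ lie in $\frac1r\ZZ$ if and only if $p\in\ZZ^n$ and $m_1-m_2$ is even.

The affine Weyl group acts on $p$ by signed permutations and by translations in $2r\ZZ^n$, so it preserves both conditions. We may thus assume $x\in A_\circ$, that is, $p_1\ge\dots\ge p_n\ge0$ and $p_1+p_2\le2r$. By \eqref{eq:y}, the first condition says that $p\in\ZZ^n$ and $p_1-p_2$ is even. Since $m_1=\min(p_1,2r-p_1)$ and $m_2=p_2$, the claim follows.

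The integer points of $2r\Pi_{B_n}$ are given by $0\le p_i-p_{i+1}\le2r$ for $i\in[n]$. There are $(2r+1)^n$ of them. We count those with $m_1-m_2$ odd, using
\[
\delta_{m_1-m_2\text{ odd}}=\sum_{m=m_2}^{m_1-1}(-1)^{m_1-1-m}.
\]
Fix $0\le m<r$, and call a residue $c$ modulo $2r$ \emph{small} if $\|c\|\le m$. There are $2m+1$ small residues. The condition $m_2\le m<m_1$ says that exactly one coordinate has a residue $v$ that is not small, and then $m_1=\|v\|$.

Fix $v$, and choose $p_n,p_{n-1},\dots,p_1$ in turn. The $2r+1$ choices for $p_i$ cover the residue of $p_{i+1}$ twice and every other residue once. Put $b=2m+2$. After a small residue, there are $b$ ways to get a small residue and one way to get $v$. After $v$, there are $b-1$ ways to get a small residue. Separating the case $p_1\equiv v$ from the $n-1$ others, we find
\[
b^{n-1}+(n-1)(b-1)b^{n-2}=nb^{n-1}-(n-1)b^{n-2}
\]
points, independently of $v$. Each value $\|v\|=m+1,\dots,r-1$ is taken by two residues, and $\|v\|=r$ by one. Hence
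\[
\sum_{v\text{ not small}}(-1)^{\|v\|-1-m}=2\sum_{i=0}^{r-m-2}(-1)^i+(-1)^{r-m-1}=1 .
\]
Summing over $m=j-1$ for $1\le j\le r$ gives the number of points to subtract.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:E}]
By \eqref{eq:words}, we have $\sum_r(2r+1)^nt^r=E_{B_n}(t)/(1-t)^{n+1}$. We also use the classical identity $\sum_{j\ge1}j^dt^j=tE_d(t)/(1-t)^{d+1}$ for $d\ge1$. Proposition~\ref{p:Z} and \eqref{eq:Z} then give
\[
\Psi_{B_n}(t)=E_{B_n}(t)-n2^{n-1}tE_{n-1}(t)+(n-1)2^{n-2}t(1-t)E_{n-2}(t).
\]
Stembridge \cite[Lemma 9.1]{Ste} proved that $E_{D_n}(t)=E_{B_n}(t)-n2^{n-1}tE_{n-1}(t)$. This gives the first assertion.

The polynomials $E_{D_n}$ and $E_{n-2}$ are palindromic, of degrees $n$ and $n-3$. So the operation $Q(t)\mapsto t^nQ(t^{-1})$ fixes $E_{D_n}(t)$ and negates $t(1-t)E_{n-2}(t)$. The second assertion follows.
\end{proof}

For example,
\begin{align*}
\Psi_{B_5}(t)&=(1+157t+802t^2+802t^3+157t^4+t^5)+32t(1-t)(1+4t+t^2)\\
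&=1+189t+898t^2+706t^3+125t^4+t^5,
\end{align*}
which is the value tabulated in \cite[\S10]{AB}.

\end{document}
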